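\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{prob}[te]{Problem}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\vol}{\operatorname{vol}}

\title{Newton inequalities for toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicity Tutte polynomial $M(x,y)$ of a toric arrangement has nonnegative coefficients, but the log-concavity theorems known for the ordinary Tutte polynomial fail for it. We show that log-concavity is restored when every layer is counted with its volume, measured by an arbitrary convex body. For $0\le y\le 1$, the coefficients of the weighted polynomial in powers of $x-1$ satisfy Newton's inequalities. The constants are optimal, and the statement is false for $|y|>1$. For $M(x,y)$ itself we deduce an inequality valid for every toric arrangement. We also characterize the lists for which a strong form of log-concavity holds hereditarily without weights; they include the classical root systems in their standard lattices.
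\end{abstract}

\section{Introduction}

A list $X$ of vectors in a lattice of rank $n$ defines a toric arrangement and a zonotope. In \cite{Mo} Moci attached to it the \emph{multiplicity Tutte polynomial} $M_X(x,y)$, now also called the arithmetic Tutte polynomial. He proved that its coefficients are nonnegative, that at $y=0$ it gives the characteristic and the Poincar\'e polynomial of the arrangement, and that at $y=1$ it counts integer points of the zonotope. Positivity has since been given a combinatorial meaning and extended to other multiplicities (\cite{DM}, \cite{BM}, \cite{BaL}, \cite{LTY}).

For the ordinary Tutte polynomial, positivity has been sharpened to log-concavity. Take a matroid on $N$ elements and expand $T(1+q,y)$ in powers of $q$. At $y=0$ the coefficients are log-concave (\cite{Hu}, \cite{AHK}), and Dong, Liu and Mao recently proved Brylawski's conjecture that they are ultra log-concave of order $N$ \cite{DLM}. At $y=1$ ultra log-concavity is the strongest conjecture of Mason, proved in \cite{ALOV} and \cite{BH}. For toric arrangements even unimodality fails, as D'Adderio and Moci observed in \cite{DM}. We know of no general result that replaces it.

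In this paper we give such a result. We fix a convex body $K$ and use it to assign a volume to every layer of the arrangement; when $K$ is a Euclidean ball this is, up to a constant, the volume of the layer in the compact torus. Counting layers with these weights turns $M_X$ into a polynomial $M_X^K$. Our main result (Theorem \ref{main}) is that for \emph{every} $X$, every $K$ and every $0\le y\le 1$,
$$M^K_X(1+q,y)=\sum_{k=0}^n c^K_k(y)\,q^{n-k}\quad\text{has}\quad \frac{c_k^K(y)}{\binom nk}\ \text{ log-concave in }k.$$
These are the inequalities that Newton found for polynomials with real roots. At $y=1$ they are the Alexandrov--Fenchel inequalities for $K$ and the zonotope. At $y=0$ they are inequalities for the characteristic polynomial of the toric arrangement. The constants cannot be improved, and the statement fails for $|y|>1$ (Proposition \ref{opt}). Thus the range is the best possible among nonnegative $y$. We have not been able to decide the values $-1\le y<0$ (Problem \ref{neg}).

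We then return to $M_X$ itself. For every $X$, log-concavity of its coefficients in $x-1$, and of the Betti numbers of the complement, can fail at most by the square of the largest degree of a layer (Theorem \ref{deg}, Corollary \ref{betti}). An elementary arithmetic condition on $X$ is necessary and sufficient for a strong form of log-concavity to hold without weights, for $X$ and all the lists derived from it (Theorem \ref{tame}). The classical root systems in their standard lattices satisfy this condition (Corollary \ref{roots}).

Everything follows from a criterion for weighted posets, which only involves intervals of length two (Theorem \ref{loc}). It also shows that the Tutte polynomial of any matroid is ultra log-concave for all $0\le y\le1$ (Corollary \ref{mat}), joining the two endpoint theorems recalled above.

Our method owes much to earlier work. The induction uses a Perron--Frobenius argument of \cite{CKMS} and \cite{SH}, in the form given by Br\"and\'en and Leake \cite{BL}. Its local input, Lemma \ref{geo}, is a case of the Hodge--Riemann relations of \cite{AHK}; we include a proof. Factors like $(k+1)/k$ were extracted from those relations in \cite{HSW} for independent sets, and the proof of \cite{DLM} rests on a weighted inequality for the flats of a single matroid. Degrees of characteristic classes of very affine varieties appear in \cite{Hu2}, and the Alexandrov--Fenchel inequalities were applied to Whitney numbers in \cite{AS}. The new point here is that the whole arrangement, whose layers do not form a lattice, is controlled by one inequality on each layer.

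\section{Multiplicity Tutte polynomials with weights}

\subsection{Definitions}

Let $\Lambda$ be a lattice of rank $n$, and let $X$ be a finite list of nonzero elements of $\Lambda$ that spans $U\doteq\Lambda\otimes\R$. For $A\subseteq X$ let $r(A)$ be its rank, and set
$$\Lambda_A\doteq\Lambda\cap\langle A\rangle_\R,\qquad m(A)\doteq[\Lambda_A:\langle A\rangle_\Z].$$
The polynomial of \cite{Mo} is
$$M_X(x,y)\doteq\sum_{A\subseteq X}m(A)\,(x-1)^{n-r(A)}(y-1)^{|A|-r(A)}.$$
Omitting $m(A)$ gives the Tutte polynomial $T_X(x,y)$ of the matroid of $X$.

Let $K\subset U$ be a compact convex set with nonempty interior. We denote by $v(A)$ the volume of the image of $K$ in $U/\langle A\rangle_\R$, normalized so that $\Lambda/\Lambda_A$ has covolume $1$. In particular $v(A)=1$ if $r(A)=n$. We define
$$M^K_X(x,y)\doteq\sum_{A\subseteq X}m(A)\,v(A)\,(x-1)^{n-r(A)}(y-1)^{|A|-r(A)},$$
and we write
$$M_X(1+q,y)=\sum_{k=0}^n c_k(y)\,q^{n-k},\qquad M^K_X(1+q,y)=\sum_{k=0}^n c^K_k(y)\,q^{n-k}.$$

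Each $\lambda\in X$ is a character of the torus $T\doteq Hom(\Lambda,\mathbb C^*)$. The \emph{layers} of the toric arrangement are the connected components of the intersections $H_A\doteq\bigcap_{\lambda\in A}\ker\lambda$. Ordered by reverse inclusion they form a poset $\mathcal C(X)$ with minimum $T$, ranked by codimension. For a layer $C$ we set $X_C\doteq\{\lambda\in X\mid C\subseteq\ker\lambda\}$ and $v(C)\doteq v(X_C)$. We need two facts (\cite[Lemma 5.4 and Remark 5.8]{Mo}):
\begin{enumerate}
\item $H_A$ has $m(A)$ components, all of codimension $r(A)$;
\item for every layer $F$, the map $C\mapsto X_C$ is an isomorphism from the interval $[T,F]$ to the lattice of flats of $X_F$.
\end{enumerate}
A layer $C$ is a component of $H_A$ exactly when $A$ is a sublist of $X_C$ of full rank. Hence the first fact gives
\begin{equation}\label{lay}
c_k(y)=\sum_{\operatorname{codim}C=k}T_{X_C}(1,y),\qquad c^K_k(y)=\sum_{\operatorname{codim}C=k}v(C)\,T_{X_C}(1,y).
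\end{equation}
For $y\geq0$ these numbers are positive.

\subsection{The inequalities}

\begin{te}\label{main}
For every $X$, every $K$, every $0\le y\le1$ and $1\le k\le n-1$,
$$c_k^K(y)^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)\,c^K_{k-1}(y)\,c^K_{k+1}(y).$$
If $y<1$ and some layer of codimension $k+1$ lies on more than $k+1$ layers of codimension one, the inequality is strict.
\end{te}

The proof is completed in Section \ref{sto}. Notice that $M^K_X(1+q,1)$ is the volume of $\mathcal Z(X)+qK$, where $\mathcal Z(X)$ is the zonotope of $X$. So the case $y=1$ is classical.

\begin{ex}
Let $X=\{(1,0),(1,N)\}$ in $\Z^2$, with $N\geq 1$. Then
$$M_X(1+q,y)=q^2+2q+N,$$
which is as far from log-concave as we like. If $K$ is the unit square, the two curves of the arrangement have volumes $1$ and $N+1$. Thus
$$M^K_X(1+q,y)=q^2+(N+2)q+N,$$
and indeed $(N+2)^2\ge4N$.
\end{ex}

\begin{pr}\label{opt}
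For all $n$, $k$ and $y$, equality in Theorem \ref{main} is attained. If $|y|>1$, there is no $\gamma>0$ such that $c_1^K(y)^2\ge\gamma\, c_0^K(y)c_2^K(y)$ for all $X\subset\Z^2$, whatever $K$ is.
\end{pr}

\begin{proof}
The standard basis of $\Z^n$ and the unit cube give $M_X^K(1+q,y)=(1+q)^n$. For the second claim, let $X$ consist of $N$ copies of each of $(1,0)$, $(0,1)$, $(1,1)$. Let $V$ be the sum of the volumes of the three curves. Then
$$c_0^K=\vol K,\qquad c_1^K=V\,\frac{y^N-1}{y-1},\qquad c_2^K=\frac{y^{3N}-3y^N+2}{(y-1)^2}.$$
Hence $c_0^Kc_2^K/(c_1^K)^2=(y^N+2)\vol K/V^2$, which tends to $+\infty$ along even $N$.
\end{proof}

\begin{prob}\label{neg}
Does the inequality of Theorem \ref{main} hold for $-1\le y<0$?
\end{prob}

\section{A local criterion for log-concavity}

\subsection{Weighted posets}

Let $P$ be a finite poset with a minimum $\zero$, such that every interval $[\zero,F]$ is a geometric lattice. We denote by $r$ its rank function and by $\lessdot$ its covering relation. We set $\mu_F\doteq|\mu(\zero,F)|>0$, where $\mu$ is the M\"obius function. By Weisner's theorem (\cite[Section 3.9]{St}), for every atom $e\le F$,
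\begin{equation}\label{wei}
\mu_F=\sum_{C\lessdot F,\ C\not\ge e}\mu_C.
\end{equation}

A \emph{weight} on $P$ is a family of positive numbers $\varphi_F$, $F\in P$. We call it \emph{admissible} if for every $S\in P$, and all real numbers $s_C$ indexed by the elements $C$ that cover $S$,
\begin{equation}\label{adm}
\varphi_S\sum_{\substack{F>S\\ r(F)=r(S)+2}}\varphi_F\sum_{\substack{C\ne C'\\ S<C,C'<F}}s_Cs_{C'}\ \le\ \Big(\sum_{C\gtrdot S}\varphi_Cs_C\Big)^2.
\end{equation}
Sums over $C\neq C'$ always run over ordered pairs.

\begin{te}\label{loc}
Let $\varphi$ be admissible, and set $w_k\doteq\sum_{r(F)=k}\varphi_F\mu_F$. Then for every $k\ge1$
$$w_k^2\ge\Big(1+\frac1k\Big)w_{k-1}w_{k+1}.$$
The inequality is strict if some $F$ of rank $k+1$ lies above more than $k+1$ atoms.
\end{te}

We will deduce this from the signature of a quadratic form, which we determine by induction on $k$.

\subsection{Recall on hyperbolic forms}

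A real quadratic form $Q$ is \emph{hyperbolic} if it has at most one positive eigenvalue. This is the case if $Q\le0$ on a hyperplane, and in particular if $Q$ is a product of two linear forms. Limits and linear pullbacks of hyperbolic forms are hyperbolic. Write $Q(u,u')$ for the associated bilinear form. If $Q$ is hyperbolic and $Q(h)>0$, then
\begin{equation}\label{rcs}
Q(h)\,Q(u)\le Q(h,u)^2\quad\text{for all }u.
\end{equation}

For a cubic form $\Theta$ in variables $u_i$ we set $\delta_i\Theta\doteq\frac13\partial\Theta/\partial u_i$. The next lemma is taken from \cite[Section 2]{BL}.

\begin{lem}\label{boc}
Let $\Theta$ be a cubic form and $h$ a vector with positive entries. Assume that every $\delta_i\Theta$ is hyperbolic and positive at $h$. Assume also that the symmetric matrix $H$ of $\sum_ih_i\delta_i\Theta$ is irreducible, with nonnegative entries off the diagonal. Then $\sum_ih_i\delta_i\Theta$ is hyperbolic.
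\end{lem}

\begin{proof}
By symmetry of the third derivatives, $\delta_i\Theta(h,u)=(Hu)_i$. Let $D$ be the diagonal matrix with entries $h_i/\delta_i\Theta(h)$. Applying (\ref{rcs}) to each $\delta_i\Theta$ and summing, we get $u^tHu\le u^tHDHu$. Hence $G\doteq D^{1/2}HD^{1/2}$ has no eigenvalue in $(0,1)$. Since $DHh=h$, the positive vector $D^{-1/2}h$ is an eigenvector of $G$ with eigenvalue $1$. By the Perron--Frobenius theorem, applied to $G$ plus a multiple of the identity, this eigenvalue is simple and is the largest.
\end{proof}

\subsection{Some forms attached to the poset}

We use one variable $u_G$ for each $G\in P$. We write $\one$ for the vector with all entries $1$, and $\delta\doteq\sum_G\delta_G$. For $G\ne\zero$ we set
$$B_G\doteq\mu_Gu_G^2-\sum_{H\lessdot G}\mu_H(u_G-u_H)^2,\qquad \lambda_G\doteq\mu_Gu_G-\sum_{H\lessdot G}\mu_H(u_G-u_H).$$
If $S<F$ and $r(F)=r(S)+2$, we set
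\begin{align*}
\ell_{SF}&\doteq u_F-u_S-\sum_{S<C<F}(u_C-u_S),\\
R_{SF}&\doteq\sum_{\substack{C\ne C'\\ S<C,C'<F}}(u_C-u_S)(u_{C'}-u_S)-\ell_{SF}^2.
\end{align*}
If $p$ is the number of elements strictly between $S$ and $F$, expanding gives
\begin{equation}\label{rsf}
R_{SF}=(p-1)(u_F-u_S)^2-\sum_{S<C<F}(u_F-u_C)^2.
\end{equation}
In particular, if $r(F)=2$ then $B_F$ is $R_{\zero F}$ evaluated at $u_\zero=0$.

Now fix $k\ge2$. From here until the end of the proof of Lemma \ref{hyp}, the letters $S$, $C$, $F$ denote elements of ranks $k-1$, $k$, $k+1$, unless otherwise stated. Let $J$ be an interval $[\zero,Z]$ with $r(Z)\ge k+1$. With all sums restricted to $J$, we define
\begin{align*}
\ell^J_G&\doteq u_G+\sum_{H\gtrdot G}(u_H-u_G),\\
A_J&\doteq\sum_S\mu_Su_S^2+\sum_CB_C,\\
E_J&\doteq\sum_S\mu_Su_S^3+\sum_C\Big(2\mu_Cu_C^3-\sum_{S\lessdot C}\mu_S(u_C-u_S)^2(2u_C+u_S)\Big).
\end{align*}
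Differentiating, we find
\begin{equation}\label{dA}
\tfrac12\,\partial A_J/\partial u_S=\mu_S\,\ell_S^J,\qquad \tfrac12\,\partial A_J/\partial u_C=\lambda_C,
\end{equation}
and
\begin{equation}\label{dE}
\begin{gathered}
\delta_SE_J=\mu_S\Big(u_S^2+\sum_{C\gtrdot S}(u_C^2-u_S^2)\Big),\qquad\delta_CE_J=2u_C\lambda_C,\\
\delta E_J=A_J+\sum_C\mu_Cu_C^2.
\end{gathered}
\end{equation}

For an atom $e\in J$, let $a^e$ be the indicator vector of $\{G\mid G\ge e\}$. In $J$ we have
\begin{equation}\label{val}
\begin{array}{lll}
\lambda_G(a^e)=0,\quad&\ell_G^J(a^e)=1,\quad&\ell_{SF}(a^e)=0,\\[2pt]
\lambda_G(\one)=\mu_G,&\ell_G^J(\one)=1,&\ell_{SF}(\one)=0.
\end{array}
\end{equation}
The first identity is (\ref{wei}) if $G\geq e$, and is trivial otherwise. The next two hold because an element $G\not\ge e$ has exactly one cover in $J$ that lies above $e$, namely $G\vee e$.

We abbreviate $A_{[\zero,F]}$ and $E_{[\zero,F]}$ to $A_F$ and $E_F$. Setting $d\doteq u_F\one-u$, we define the cubic form
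$$\Theta_F\doteq\mu_Fu_F^3-3u_F\sum_{C\lessdot F}\mu_Cd_C^2+E_F(d).$$

\begin{lem}\label{der}
For $S,C<F$ and any atom $e\le F$ we have
$$\delta_S\Theta_F=\mu_SR_{SF},\qquad\delta_C\Theta_F=2(u_F-u_C)\lambda_C,\qquad\delta_F\Theta_F=A_F(u-u_Fa^e).$$
Moreover $\delta\Theta_F=B_F$ and $\delta_F\Theta_F(\one)=\mu_F$.
\end{lem}

\begin{proof}
The first formula follows from (\ref{dE}) and (\ref{rsf}). Next,
$$\delta_C\Theta_F=2d_C\big(\mu_Cu_F-\lambda_C(d)\big)=2d_C\lambda_C(u).$$
Since $d$ is unchanged when a multiple of $\one$ is added to $u$, we have $\delta\Theta_F=B_F$. By (\ref{dE}) again,
$$\delta_F\Theta_F=\mu_Fu_F^2-2u_F\sum_{C\lessdot F}\mu_Cd_C+A_F(d),$$
whose value at $\one$ is $\mu_F$. Let $b\doteq\one-a^e$. By (\ref{dA}) and (\ref{val}), $A_F(b,u)=\sum_{C\lessdot F}\mu_Cu_C$, and then $A_F(b)=\mu_F$ by (\ref{wei}). So the last display equals $A_F(u_Fb-d)=A_F(u-u_Fa^e)$.
\end{proof}

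\begin{lem}\label{geo}
For every $k\ge2$ and every $F$ of rank $k+1$, the form $A_F$ is hyperbolic.
\end{lem}

\begin{proof}
Let $k=2$. Two distinct atoms of $[\zero,F]$ lie below exactly one $C<F$. Hence, setting $u_\zero=0$, we get $A_F=(\sum_Su_S)^2-\sum_C\ell_{\zero C}^2$, which is hyperbolic.

Now assume the claim for $k$, and let $J=[\zero,Z]$ have rank $k+2$. All sums below are taken in $J$. We must prove that
$$A^+\doteq\sum_C\mu_Cu_C^2+\sum_FB_F$$
is hyperbolic. Consider the cubic form $\Psi\doteq E_J+\sum_F\Theta_F$ in the variables $u_S,u_C,u_F$. Two distinct covers of $S$ lie below exactly one $F$. So (\ref{dE}) and Lemma \ref{der} give
$$\delta_S\Psi=\mu_S\Big((\ell^J_S)^2-\sum_{F>S}\ell_{SF}^2\Big),\qquad\delta_C\Psi=2\lambda_C\,\ell_C^J,\qquad\delta_F\Psi=\delta_F\Theta_F.$$
All these forms are hyperbolic, the last one by induction. The same formulae give $\delta\Psi=A_J+A^+$.

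Fix an atom $e\in J$ and let $a\doteq a^e$. By (\ref{val}),
$$\delta_S\Psi(a,u)=\mu_S\ell^J_S(u),\qquad\delta_C\Psi(a,u)=\lambda_C(u),\qquad\delta_F\Psi(a,u)=0.$$
For the last equality, use Lemma \ref{der} with the atom $e$ if $e\le F$; otherwise $a$ vanishes on $[\zero,F]$. These three expressions are one half of the partial derivatives of $\sum_Ga_G\delta_G\Psi$. Comparing with (\ref{dA}), we obtain $\sum_Ga_G\delta_G\Psi=A_J$.

For $0<\varepsilon<1$, the vector $h\doteq\one-(1-\varepsilon)a$ has positive entries, and
$$\sum_Gh_G\delta_G\Psi=A^++\varepsilon A_J.$$
The values of $\delta_S\Psi$, $\delta_C\Psi$, $\delta_F\Psi$ at $h$ are $\mu_S\varepsilon^2$, $2\mu_C\varepsilon$, $\mu_F$, all positive. The off-diagonal entries of $A^++\varepsilon A_J$ are positive on the pairs $S\lessdot C$ and $C\lessdot F$, and zero elsewhere. This matrix is irreducible. Indeed, any two independent sets of $k$ atoms are joined by a sequence of single exchanges, and the joins of two consecutive sets cover a common $S$. So Lemma \ref{boc} applies, and we let $\varepsilon\to0$.
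\end{proof}

\subsection{Proof of the criterion}

Let $\varphi$ be admissible and $t$ a further variable. For $k\ge1$ we set
$$Q_k(t,u)\doteq w_{k-1}t^2+2t\sum_{r(C)=k}\varphi_C\mu_Cu_C+\sum_{r(F)=k+1}\varphi_FB_F(u).$$

\begin{lem}\label{hyp}
If $P$ has an element of rank $k+1$, then $Q_k$ is hyperbolic.
\end{lem}

\begin{proof}
For $S\in P$ of any rank, consider the form
$$N_S\doteq\varphi_St^2+2t\sum_{C\gtrdot S}\varphi_C(u_C-u_S)+\sum_{\substack{F>S\\ r(F)=r(S)+2}}\varphi_FR_{SF}.$$
On the hyperplane $\varphi_St+\sum_C\varphi_C(u_C-u_S)=0$, the first two terms add up to $-\big(\sum_C\varphi_C(u_C-u_S)\big)^2/\varphi_S$. So $N_S\le0$ there by (\ref{adm}), and $N_S$ is hyperbolic. This settles $k=1$, because $Q_1$ is $N_\zero$ evaluated at $u_\zero=0$.

For $k\ge2$, consider the cubic form in the variables $t,u_S,u_C,u_F$
$$\Phi\doteq w_{k-2}t^3+3t^2\sum_S\varphi_S\mu_Su_S+3t\sum_C\varphi_CB_C+\sum_F\varphi_F\Theta_F.$$
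By Lemma \ref{der},
\begin{align*}
\delta_t\Phi&=Q_{k-1},&\delta_C\Phi&=2\lambda_C\cdot\Big(\varphi_Ct+\sum_{F\gtrdot C}\varphi_F(u_F-u_C)\Big),\\
\delta_S\Phi&=\mu_SN_S,&\delta_F\Phi&=\varphi_F\,\delta_F\Theta_F.
\end{align*}
These forms are hyperbolic, by induction and by Lemma \ref{geo}. The derivative of $B_C$ in the direction $\one$ is $2\mu_Cu_C$, and $\delta\Theta_F=B_F$. Hence $\sum_{G}\delta_G\Phi=Q_k$, the sum being over $G\in P$.

Take $h\doteq(\varepsilon,\one)$ with $\varepsilon>0$. The values of $\delta_t\Phi$, $\delta_S\Phi$, $\delta_C\Phi$, $\delta_F\Phi$ at $h$ are
$$w_{k-2}\varepsilon^2+2w_{k-1}\varepsilon+w_k,\qquad\varphi_S\mu_S\varepsilon^2,\qquad2\varphi_C\mu_C\varepsilon,\qquad\varphi_F\mu_F,$$
all positive. The form $\sum_ih_i\delta_i\Phi$ is $Q_k+\varepsilon Q_{k-1}$, and its off-diagonal entries are nonnegative. They connect $t$ to every $S$ and every $C$, and each $F$ to the elements that it covers, so the matrix is irreducible. We apply Lemma \ref{boc} and let $\varepsilon\to0$.
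\end{proof}

We can now prove Theorem \ref{loc}.

\begin{proof}
We may assume $w_{k+1}>0$. For $F$ of rank $k+1$, set $\sigma_F\doteq\sum_{C\lessdot F}\mu_C$, and choose atoms $e_0,\dots,e_k$ with join $F$. Every $C\lessdot F$ misses at least one of them. Summing (\ref{wei}) over these atoms, we get
\begin{equation}\label{sig}
\sigma_F\le(k+1)\mu_F.
\end{equation}
Suppose there is another atom $e\le F$. Its fundamental circuit contains two of the $e_i$, say $e_0$ and $e_1$. Then $e\vee e_2\vee\dots\vee e_k$ has rank $k$ and misses both, so (\ref{sig}) is strict.

Let $u$ be equal to $1$ in rank $k$ and to $(k+1)/k$ in rank $k+1$. Then
$$B_F(u)=\frac{(k+1)^2\mu_F-\sigma_F}{k^2}\ge\frac{k+1}k\,\mu_F,$$
and so $Q_k(0,u)\ge\frac{k+1}kw_{k+1}$. Moreover $Q_k(1,0)=w_{k-1}$, and the bilinear form takes the value $w_k$ on the vectors $(1,0)$ and $(0,u)$. The claim follows from Lemma \ref{hyp} and (\ref{rcs}).
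\end{proof}

\subsection{The variable $y$}

Let $X$ be a matroid without loops. We say that $P$ is \emph{labelled} by $X$ if a subset $X_F\subseteq X$ is given for every $F\in P$, and $C\mapsto X_C$ is an isomorphism from $[\zero,F]$ to the lattice of flats of $X_F$.

\begin{te}\label{locy}
Let $P$ be labelled by $X$, let $\varphi$ be admissible, and let $0\le y\le1$. Then the numbers
$$w_k(y)\doteq\sum_{r(F)=k}\varphi_F\,T_{X_F}(1,y)$$
satisfy $w_k(y)^2\ge(1+\frac1k)w_{k-1}(y)w_{k+1}(y)$. For $y<1$ the inequality is strict under the condition of Theorem \ref{loc}.
\end{te}

\begin{proof}
For $y=0$ this is Theorem \ref{loc}, since $T_{X_F}(1,0)=\mu_F$. The case $y=1$ follows by continuity from the others. So let $0<y<1$ and $z\doteq1-y$. The idea is to keep each element of $X$ with probability $z$, and to record the outcome in a larger poset.

Let $P'$ be the set of pairs $(F,A)$, where $F\in P$ and $A\subseteq X_F$ has rank $r(F)$. We declare $(C,A')\le(F,A)$ if $C\le F$ and $A'=A\cap X_C$. The interval below $(F,A)$ is the lattice of flats of $A$. Therefore
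$$\mu_{(F,A)}=T_A(1,0)=\sum_{B\subseteq A,\ r(B)=r(F)}(-1)^{|B|-r(F)}.$$
Give $(F,A)$ the weight $\varphi'_{(F,A)}\doteq\varphi_F\,z^{|A|}y^{|X_F\setminus A|}$. Exchanging the sums over $A$ and $B$, we find
$$\sum_A\varphi'_{(F,A)}\,\mu_{(F,A)}=\varphi_F\sum_{B\subseteq X_F,\ r(B)=r(F)}(-1)^{|B|-r(F)}z^{|B|}=\varphi_F\,z^{r(F)}\,T_{X_F}(1,y).$$
Thus the numbers $w_k$ of $P'$ are $z^kw_k(y)$. The interval below $(F,X_F)$ is isomorphic to $[\zero,F]$, so the condition for strictness passes to $P'$. It remains to check that $\varphi'$ is admissible.

Fix $(S,A_0)\in P'$, of weight $\varphi_Sp_0$. Its covers are the pairs $(C,A_0\cup B)$ with $C\gtrdot S$ and $\emptyset\ne B\subseteq X_C\setminus X_S$. Such a pair has weight $\varphi_C\,p_0\,p_C(B)$, where
$$p_C(B)\doteq z^{|B|}y^{|X_C\setminus X_S|-|B|}.$$
Two distinct covers $(C,A_0\cup B)$ and $(C',A_0\cup B')$ can lie below a common element only if $C\ne C'$. In that case, let $F$ cover both $C$ and $C'$. Then $X_C\cap X_{C'}=X_S$, and the pairs $(F,A)$ above both covers are obtained by choosing $A$ freely outside $X_C\cup X_{C'}$. Their total weight is therefore $\varphi_F\,p_0\,p_C(B)\,p_{C'}(B')$. So (\ref{adm}) for $P'$ and the numbers $s_{(C,B)}$ is $p_0^2$ times (\ref{adm}) for $P$ and the numbers $s_C\doteq\sum_Bp_C(B)s_{(C,B)}$.
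\end{proof}

\section{Application to arrangements}

\subsection{Matroids}

We begin with the trivial multiplicity, which covers central hyperplane arrangements and graphs.

\begin{co}\label{mat}
Let $X$ be a matroid of rank $n$ on $N$ elements, without loops, and write $T_X(1+q,y)=\sum_kt_k(y)q^{n-k}$. For $0\le y\le1$, the sequence $t_k(y)/\binom Nk$ is log-concave.
\end{co}

\begin{proof}
Let $P$ be the lattice of flats, so that $t_k(y)=\sum_{r(F)=k}T_F(1,y)$. Set $\varphi_F\doteq(N-r(F))!$. A flat $S$ of rank $j\le n-2$ has at most $N-j$ covers, and any two of them lie below exactly one flat of rank $j+2$. By the Cauchy--Schwarz inequality, the left side of (\ref{adm}) is at most
$$(N-j)!\,(N-j-2)!\,\Big(1-\frac1{N-j}\Big)\Big(\sum_Cs_C\Big)^2,$$
which is the right side. By Theorem \ref{locy}, $k!\,(N-k)!\,t_k(y)$ is log-concave.
\end{proof}

The cases $y=0$ and $y=1$ are the theorems of \cite{DLM} and of \cite{ALOV}, \cite{BH}. For the intermediate values, ordinary log-concavity can also be extracted from \cite{BEST}.

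\subsection{Toric arrangements}\label{sto}

The poset $\mathcal C(X)$ is labelled by the matroid of $X$. We describe its intervals of length two.

Let $S$ be a layer of dimension $d\ge2$. It is a coset of a subtorus with character lattice $\Lambda'\doteq\Lambda/\Lambda_{X_S}$. A layer $C$ that covers $S$ is a coset of the kernel of a primitive character $\xi_C\in\Lambda'$, defined up to sign. This $\xi_C$ is proportional to the image of any element of $X_C\setminus X_S$.

Let $C\neq C'$ cover $S$. If $\xi_C=\pm\xi_{C'}$, then $C$ and $C'$ are disjoint. Otherwise $C\cap C'$ has $m(\{\xi_C,\xi_{C'}\})$ components, the multiplicity being computed in $\Lambda'$. These components are exactly the layers $F$ that cover both $C$ and $C'$, and they all have the same volume.

\begin{lem}\label{af}
The weight $\varphi_C\doteq(\dim C)!\,v(C)$ on $\mathcal C(X)$ is admissible.
\end{lem}

\begin{proof}
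If $\dim S<2$ there is nothing to prove. Otherwise let $K'$ be the image of $K$ in $\Lambda'\otimes\R$. For compact convex sets $L,L'$ in this space, set
$$[L,L']\doteq d!\,V(L,L',K',\dots,K'),$$
where $V$ is the mixed volume normalized by $\Lambda'$. Let $I_C$ be the segment from $0$ to $\xi_C$. Adding $sI_C$ to a convex body increases its volume by $s$ times the normalized volume of its projection along $\xi_C$. Using this once and twice, we get
$$[K',K']=\varphi_S,\qquad[K',I_C]=\varphi_C,\qquad[I_C,I_C]=0,$$
and, for $C\neq C'$,
$$[I_C,I_{C'}]=\sum_{F\gtrdot C,\,C'}\varphi_F.$$
Indeed both sides of the last formula vanish if $\xi_C=\pm\xi_{C'}$, and otherwise both are $m(\{\xi_C,\xi_{C'}\})\,(d-2)!\,v(F)$.

Extend the bracket bilinearly to formal real combinations of $K'$ and the $I_C$. The Alexandrov--Fenchel inequality (\cite[Section 7.3]{Sc}) states that
$$[L,L']^2-[L,L]\,[L',L']\ge0$$
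when $L$ and $L'$ have nonnegative coefficients. The left side does not change if we add a multiple of $L'$ to $L$. So the inequality holds for arbitrary $L$ when all the coefficients of $L'$ are positive, and by continuity it holds for arbitrary $L$ when $L'=K'$. Taking $L=\sum_Cs_CI_C$ gives (\ref{adm}).
\end{proof}

We can now conclude the proof of Theorem \ref{main}.

\begin{proof}
For the weight of Lemma \ref{af}, Formula (\ref{lay}) gives $w_k(y)=(n-k)!\,c_k^K(y)$. The claim, including strictness, is then Theorem \ref{locy}.
\end{proof}

\subsection{Regions of the compact torus}

The extreme coefficients are $c_0^K=\vol K$ and $c_n^K(y)=M_X(1,y)$, and the latter does not depend on $K$. So Theorem \ref{main} yields Maclaurin inequalities for $M_X(1,y)$.

\begin{co}
For $0\le y\le1$ and $1\le k\le n$,
$$\Big(\frac{M_X(1,y)}{\vol K}\Big)^{1/n}\le\Big(\frac{c_k^K(y)}{\binom nk\vol K}\Big)^{1/k}.$$
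\end{co}

By \cite[Sections 5.4 and 5.5]{Mo}, $M_X(1,0)$ is the number of regions cut out by the arrangement in the compact torus, and is the absolute value of the Euler characteristic of its complement in $T$. The corollary bounds this number in terms of the layers of any one codimension. Equality holds for the coordinate arrangement and the unit cube.

\begin{re}
Let $K$ be the unit ball of a Euclidean structure on $U$, and give the compact torus the dual flat metric. Let $\kappa_d$ be the volume of the unit ball of $\R^d$. For a layer $C$ of dimension $d$, $v(C)$ is $\kappa_d$ times the Riemannian volume of the corresponding layer of the compact torus. Moreover, the solid angles of the cones polar to the chambers of $X_C$ add up to $\mu_C$ (\cite{KS}). Hence $c^K_{n-d}(0)=\kappa_dV_d$, where $V_d$ is the sum of the $d$-th intrinsic volumes of all the regions. Theorem \ref{main} then says that $\kappa_dV_d/\binom nd$ is log-concave in $d$.
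\end{re}

\section{Removing the weights}

\subsection{Arbitrary lists}

Identify $\Lambda$ with $\Z^n$, and take for $K$ the standard simplex. Then $(\dim C)!\,v(C)$ is the normalized volume of a lattice polytope, hence a positive integer. We call it the \emph{degree} of $C$; it is the degree of the closure of $C$ in $\mathbb P^n$. Let $D_k$ be the largest degree of a layer of codimension $k$.

\begin{te}\label{deg}
For every $X$, every $0\le y\le1$ and $1\le k\le n-1$,
$$D_k^2\;c_k(y)^2\ge\Big(1+\frac1k\Big)c_{k-1}(y)\,c_{k+1}(y).$$
The exponent of $D_k$ cannot be lowered.
\end{te}

\begin{proof}
By (\ref{lay}), $c_j(y)\le(n-j)!\,c_j^K(y)\le D_j\,c_j(y)$ for every $j$. So the inequality follows from Theorem \ref{main}. For $D\geq2$, the list $\{(D,-1),(-1,D)\}$ has $D_1=D$ and $M_X(1+q,y)=q^2+2q+D^2-1$, which proves the last claim.
\end{proof}

\subsection{Tame lists}

We now ask when the factor $D_k^2$ can be dropped, that is, when
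\begin{equation}\label{ulc}
c_k(y)^2\ge\Big(1+\frac1k\Big)c_{k-1}(y)\,c_{k+1}(y).
\end{equation}
A \emph{direction} of a list is a primitive vector, taken up to sign, that is proportional to one of its elements. For a flat $A$ of $X$, let $X/A$ be the image of $X\setminus A$ in the lattice $\Lambda/\Lambda_A$. We say that $X$ is \emph{tame} if, for every flat $A$ and every direction $\xi$ of $X/A$,
$$\sum_{\eta\ne\xi}\big(m(\{\xi,\eta\})-1\big)\le1,$$
where $\eta$ runs over the other directions of $X/A$. In other words, $\xi$ spans a saturated sublattice with each of the other directions, with at most one exception, for which the index is $2$.

We say that a list $Y$ is \emph{derived} from $X$ if, for some flat $A$, it consists of nonzero multiples of directions of $X/A$ and has full rank in $\Lambda/\Lambda_A$. Repetitions and omissions are allowed, and $X$ is derived from itself.

\begin{te}\label{tame}
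The following are equivalent:
\begin{enumerate}
\item $X$ is tame;
\item every list derived from $X$ satisfies (\ref{ulc}) for all $k$ and all $0\le y\le1$;
\item every list derived from $X$ satisfies (\ref{ulc}) for $k=1$ and $y=1$.
\end{enumerate}
\end{te}

\begin{proof}
Assume that $X$ is tame. Let $Y$ be derived from $X$, and let $B$ be a flat of $Y$. Then $Y/B$ lies in $\Lambda/\Lambda_{A'}$ for some flat $A'$ of $X$, and its directions are directions of $X/A'$. So $Y$ is tame too, and it suffices to prove (\ref{ulc}) for $X$.

By (\ref{lay}) and Theorem \ref{locy}, we only have to show that the weight $\varphi=1$ on $\mathcal C(X)$ is admissible. Fix a layer $S$. The characters $\xi_C$ of Section \ref{sto} are directions of $X/A$, where $A$ is the flat spanned by $X_S$. Set $s_\xi\doteq\sum_{\xi_C=\pm\xi}s_C$. The right side of (\ref{adm}) minus the left side is
\begin{equation}\label{dom}
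\sum_\xi s_\xi^2-\sum_{\xi\ne\eta}\big(m(\{\xi,\eta\})-1\big)s_\xi s_\eta.
\end{equation}
This is nonnegative, because tameness says that its matrix is diagonally dominant. Thus the first condition implies the second, which trivially implies the third.

Now assume the third condition, and fix a flat $A$ of rank at most $n-2$. Let $Y$ consist of $s_\xi\ge1$ copies of each direction $\xi$ of $X/A$. For this list $c_1(1)^2-2c_0(1)c_2(1)$ is precisely (\ref{dom}). By homogeneity and continuity, (\ref{dom}) is nonnegative for all real $s_\xi\ge0$. If some pair of directions had multiplicity at least $3$, the indicator vector of that pair would give a value at most $2-4<0$. If some direction had multiplicity $2$ with two others, the indicator vector of the three would give a value at most $3-4<0$. Hence $X$ is tame.
\end{proof}

The constant in (\ref{ulc}) is optimal for tame lists, as the standard basis of $\Z^n$ shows for $n\to\infty$. The expansion in powers of $x-1$ is also essential: the tame list $\{(1,1),(1,-1)\}$ has $M_X(x,y)=x^2+1$.

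\subsection{Poincar\'e polynomial}

Let $b_k$ be the Betti numbers of the complement of the arrangement in $T$. By \cite[Theorem 5.11]{Mo},
$$\sum_kb_kq^k=q^nM_X\Big(\frac{2q+1}q,0\Big)=\sum_kc_k(0)\,q^k(1+q)^{n-k}.$$

\begin{co}\label{betti}
If $X$ is tame, then $b_k^2\ge b_{k-1}b_{k+1}$. For an arbitrary list, $D^2b_k^2\ge b_{k-1}b_{k+1}$, where $D$ is the largest degree of a layer.
\end{co}

\begin{proof}
If a finite sequence of positive numbers $c_k$ is log-concave, so is the sequence of coefficients of $\sum_kc_kq^k(1+q)^{n-k}$. This is the passage from an $h$-vector to an $f$-vector, see \cite[Corollary 8.4]{Br}. In the tame case we apply it to $c_k(0)$. In general we apply it to $(n-k)!\,c^K_k(0)$, with $K$ the standard simplex, and we obtain a log-concave sequence that lies between $b_k$ and $Db_k$.
\end{proof}

\section{The case of root systems}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The roots of $B_n$, $C_n$ and $D_n$ are multiples of the vectors $e_i$ and $e_i\pm e_j$. So are the roots of $A_n$, in a suitable basis of the root lattice.

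\begin{co}\label{roots}
Let $X\subset\Z^n$ be any list of rank $n$ made of nonzero multiples of the vectors $e_i$ and $e_i\pm e_j$. Then $X$ is tame. In particular $M_X$ satisfies (\ref{ulc}) for all $0\le y\le1$, and the Betti numbers of the complement of the toric arrangement are log-concave.
\end{co}

\begin{proof}
The quotient of $\Z^n$ by $e_i$ or by $e_i\pm e_j$ can be identified with $\Z^{n-1}$ in such a way that each basis vector goes to zero or to a basis vector, up to sign. By induction every $X/A$ is again a list of the same kind. Two distinct directions of such a list have a $2\times2$ minor equal to $\pm1$, unless they are $e_i+e_j$ and $e_i-e_j$, in which case the multiplicity is $2$.
\end{proof}

\begin{ex}
The choice of the lattice matters. The positive roots of $A_2$ in the weight lattice are $(2,-1)$, $(-1,2)$, $(1,1)$. They give
$$M_X(1+q,y)=q^2+3q+6+3y,$$
which violates (\ref{ulc}) for every $y\ge0$. The three curves have degree $2$. So for the standard simplex $K$ we get
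$$M_X^K(1+q,y)=\tfrac12q^2+6q+6+3y,$$
and $36\ge2(6+3y)$ for $0\le y\le 1$, as Theorem \ref{main} predicts.
\end{ex}

\end{document}
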